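\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\fmaj}{\mathsf{fmaj}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\PM}{\mathsf{pm}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Signed Mahonian with Arbitrary Subsequence Restrictions]{Signed Mahonian on Colored Permutations with\\ Arbitrary Subsequence Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
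Eu, Fu and Lo determined the signed Mahonian polynomial of the colored permutations that contain a given increasing uncolored word of consecutive integers as a subsequence. We give an explicit formula for every colored word, with no condition on its letters, their order or their colors. For a word on an interval, the formula is a product with one correction factor. In general it has exponentially many terms, and we prove that computing the polynomial is $\#\mathrm{P}$-hard. The same hardness holds for the quotients by arbitrary parabolic subgroups, taken with their increasing representatives. We also evaluate the quotients by all standard parabolic subgroups of the symmetric group with two components. As a byproduct, we obtain the signed analogue of a formula of Caselli for projective reflection groups.
\end{abstract}

\maketitle

\section{Introduction}
The first \emph{signed Mahonian polynomial} was found by Gessel and Simion (see \cite[Corollary 2]{Wachs}). With $[k]_q=1+q+\cdots+q^{k-1}$, their identity for the symmetric group $S_n$ reads
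\begin{equation}\label{eqn:GS}
\sum_{\sigma\in S_n}(-1)^{\inv(\sigma)}q^{\maj(\sigma)}=[1]_q[2]_{-q}\cdots[n]_{(-1)^{n-1}q}.
\end{equation}
Analogues for the flag major index are due to Adin, Gessel and Roichman \cite{AGR} for signed permutations, and to Biagioli and Caselli \cite{BC} for the colored permutation group $G_{r,n}=\ZZ_r\wr S_n$ with any of its one-dimensional characters $\chi_{\epsilon,h}$.

Caselli \cite{Caselli} carried (\ref{eqn:GS}) over to the quotient of $S_n$ by $S_k$. He also found the unsigned distribution on the quotient of $G_{r,n}$ by $G_{r,k}$, and asked for a common generalization. Eu, Fu, Hsu, Liao and Sun \cite{EFHLS} treated other representatives of the cosets of $S_k$. Eu, Fu and Lo \cite{EFL} then considered the set $G_{r,n}(b-k+1:b)$ of colored permutations having the uncolored word $(b-k+1,\dots,b)$ as a subsequence. Their main theorem \cite[Theorem 2.2]{EFL} assumes $b\equiv n\pmod 2$. It states that
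\begin{equation}\label{eqn:EFL}
\sum_{\pi\in G_{r,n}(b-k+1\,:\,b)}\chi_{\epsilon,h}(\pi)q^{\fmaj(\pi)}=[(k+1)r]_{\epsilon^k\zeta^hq}\cdots[nr]_{\epsilon^{n-1}\zeta^hq}
\end{equation}
when $n-k$ is even, and that the first factor becomes $[k+1]_{\epsilon q^r}[r]_{\zeta^hq}$ when $n-k$ is odd. Here $\zeta$ is a primitive $r$th root of unity. The other values of $b$ are reached through a relation between neighboring cases \cite[Theorem 2.3]{EFL}. The related work \cite{ELL,JZ,Zeng} deals with whole groups and with conditions on fixed points.

For $\epsilon=1$ there is a product formula for every prescribed subsequence. For $\epsilon=-1$, the insertion method of \cite{EFHLS,EFL} adds the missing letters to a general word only in pairs of consecutive integers. Our aim is to remove this limitation. Theorem \ref{thm:general} gives the signed Mahonian for every colored word, and Theorem \ref{thm:interval} puts it in closed form for every colored word on an interval. Theorem \ref{thm:hard} shows that, under a standard complexity assumption, no efficiently computable formula covers all words or all parabolic subgroups. Theorem \ref{thm:blocks} concerns standard parabolic subgroups with several components.

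\section{Preliminaries and Main Results}
Let $\NN=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $(x)_n=(1-x)(1-x^2)\cdots(1-x^n)$. The Gaussian coefficient is $\qbin{a+b}{a}_x=(x)_{a+b}/((x)_a(x)_b)$. For a word $w$ of distinct integers, $\inv(w)$ is its number of inversions and $\sign(w)=(-1)^{\inv(w)}$. Throughout, $Q:=q^r$.

\subsection{The colored permutation groups}
A \emph{colored word} on a set $A\subset[n]$ is a sequence $W=(w_1^{z_1},\dots,w_k^{z_k})$, where $|W|:=(w_1,\dots,w_k)$ is an ordering of $A$ and $0\le z_i<r$. The color $0$ is not written. The elements of $G_{r,n}$ are the colored words on $[n]$. As in \cite{EFL}, a position $i<k$ belongs to $\Des(W)$ if $z_i<z_{i+1}$, or if $z_i=z_{i+1}$ and $w_i>w_{i+1}$. Let $\maj(W)$ be the sum of the descents, $\col(W)=z_1+\cdots+z_k$ and $\fmaj(W)=r\cdot\maj(W)+\col(W)$. The numbers
\[
\lambda_i=\lambda_i(W):=z_i+r\cdot\#\{d\in\Des(W):d\ge i\}\qquad(1\le i\le k)
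\]
add up to $\fmaj(W)$.

The one-dimensional characters of $G_{r,n}$ are $\chi_{\epsilon,h}(\pi)=\epsilon^{\inv(|\pi|)}\zeta^{h\cdot\col(\pi)}$, with $\epsilon=\pm1$ and $0\le h<r$. Since $\col\equiv\fmaj\pmod r$, we have
\[
\chi_{\epsilon,h}(\pi)q^{\fmaj(\pi)}=\epsilon^{\inv(|\pi|)}(\zeta^hq)^{\fmaj(\pi)}.
\]
So we take $h=0$; \emph{the formulas for any other $h$ follow on replacing $q$ by $\zeta^hq$}.

Let $G_{r,n}(W)$ be the set of $\pi\in G_{r,n}$ that contain $W$ as a subsequence. It is a system of coset representatives for the copy of $G_{r,k}$ acting on the letters of $A$. For $\epsilon=1$, repeated use of \cite[Theorem 3.2(i)]{EFL} gives
\begin{equation}\label{eqn:unsigned}
\sum_{\pi\in G_{r,n}(W)}q^{\fmaj(\pi)}=q^{\fmaj(W)}[(k+1)r]_q\cdots[nr]_q .
\end{equation}
What remains is the case $\epsilon=-1$. For $T\subset G_{r,n}$ we write
\[
M(T):=\sum_{\pi\in T}(-1)^{\inv(|\pi|)}q^{\fmaj(\pi)},\qquad M(W):=M(G_{r,n}(W)).
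\]

\subsection{Main results}
\begin{defi}\label{def:kappa}
Let $A\subset[n]$ have $k$ elements. The $m:=n-k$ letters outside $A$ are called \emph{free}. For $a\in A$ let $\gamma(a)$ be the number of free letters smaller than $a$, and let $\gamma(C)=\sum_{a\in C}\gamma(a)$. A set $C=\{c_1<\cdots<c_j\}\subset A$ is \emph{admissible} if it satisfies at least one of the following conditions, where the congruences are modulo $2$:
\begin{itemize}
\item[(A1)] $\gamma(c_l)\equiv l$ for all $l\in[j]$;
\item[(A2)] $\gamma(c_l)\equiv l-1$ for all $l\in[j]$, and $j\equiv m$.
\end{itemize}
Either condition implies $j\le m$. Let $\eta_1(C),\eta_2(C)\in\{0,1\}$ be the indicators of (A1) and (A2). For $\theta=\pm q$, put
\[
\kappa(C;\theta):=\frac{2^{j}\big(\eta_1(C)-(-1)^m\theta\,\eta_2(C)\big)}{(1-\theta)(1-q^2)^{\lfloor (m-j)/2\rfloor}}.
\]
\end{defi}

\begin{thm}\label{thm:general}
For every $A\subset[n]$ and every colored word $W$ on $A$, we have
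\begin{multline*}
M(W)=(-1)^{\inv(|W|)+\gamma(A)}q^{\fmaj(W)}\\
\times\sum_{C}\kappa(C;q)\,\sign(W_C)\,\frac{(Q)_n}{(Q)_{k+j}}\prod_{l=1}^{j}(-1)^{k+1-i_l}q^{\lambda_{i_l}}\big(1-Q^{i_l+l-1}\big).
\end{multline*}
The sum is over the admissible sets $C\subset A$, the positions of the letters of $C$ in $W$ are $i_1<\cdots<i_j$, and $W_C=(w_{i_1},\dots,w_{i_j})$.
\end{thm}

For example, let $r=1$, $n=4$ and $W=(3,1)$. The admissible sets are $\emptyset$, $\{3\}$ and $\{1,3\}$, and
\[
M(W)=q\big((1+q^2)(1-q^3)+2q(1-q^4)-4q^2(1-q^3)\big)=q+2q^2-3q^3-q^4+q^6 .
\]

For an interval $A$ the sum collapses. Define
\[
P:=\frac{(Q)_n}{(Q)_k(1-q)^{\lceil m/2\rceil}(1+q)^{\lfloor m/2\rfloor}},\qquad
D(W):=\sum_{i=1}^k(-1)^{k-i}q^{\lambda_i}[i]_Q .
\]
If $m$ is even, then $P=[(k+1)r]_{(-1)^kq}\cdots[nr]_{(-1)^{n-1}q}$. If $m$ is odd, the same holds with $[(k+1)r]_q$ as the first factor.

\begin{thm}\label{thm:interval}
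Let $1\le k\le b\le n$, and let $\alpha,\beta\in\{0,1\}$ be the residues of $b-k$ and $n-b$ modulo $2$. For every colored word $W$ on $\{b-k+1,\dots,b\}$, we have
\[
M(W)=(-1)^{\inv(|W|)+\alpha k}\,q^{\fmaj(W)}\,P\left(1-2(\alpha+\beta q)\frac{D(W)}{[k+1]_Q}\right).
\]
\end{thm}

For the uncolored word $(b-k+1,\dots,b)$, the polynomial $D(W)$ equals
\[
D_k:=Q^{k-1}+Q^{k-3}+\cdots,
\]
the sum ending with $Q$ or $1$. Since $(-1)^k([k+1]_Q-2D_k)=[k+1]_{-Q}$, the case $\beta=0$ for this word is the signed case of \cite[Theorem 2.2]{EFL}. The case $\beta=1$ is the explicit solution of the relations in \cite[Theorem 2.3]{EFL}.

\begin{defi}
For disjoint nonempty sets $J_1,\dots,J_s\subset[n]$, let $H_{r,n}(J_1,\dots,J_s)$ be the set of $\pi\in G_{r,n}$ such that the letters of each $J_t$ occur in $|\pi|$ in increasing order.
\end{defi}

These elements represent the cosets of the parabolic subgroup $S_{J_1}\times\cdots\times S_{J_s}$. The subgroup is \emph{standard} if each $J_t$ is an interval.

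The next theorem explains why Theorem \ref{thm:general} cannot be reduced to a product like (\ref{eqn:unsigned}). An \emph{odd gap} of $A$ is a pair of neighboring elements of $A$ with an odd number of free letters between them. The hypothesis $\#$ETH asserts that the satisfying assignments of a $3$-CNF formula in $v$ variables cannot be counted in time $2^{o(v)}$.

\begin{thm}\label{thm:hard}
Fix $r\ge1$, and let $n$ be given in unary.
\begin{enumerate}
\item[(i)] If $A$ has $\delta$ odd gaps, then $M(W)$ can be computed in time $2^{\delta}n^{O(1)}$.
\item[(ii)] Computing $M(W)$ is $\#\mathrm P$-hard, even for uncolored words. Under $\#\mathrm{ETH}$ it cannot be done in time $2^{o(n)}$, and hence not in time $2^{o(\delta)}n^{O(1)}$.
\item[(iii)] Computing $M(H_{r,n}(J_1,\dots,J_s))$ from $n$ and $J_1,\dots,J_s$ is $\#\mathrm P$-hard.
\end{enumerate}
\end{thm}

For standard parabolic subgroups, all the free letters can be eliminated. Given $\mathbf k=(k_1,\dots,k_s)$ with sum $k$, cut $[k]$ into consecutive intervals of sizes $k_1,\dots,k_s$, and set
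\[
\Phi(\mathbf k):=\frac1{(q)_k}\sum_\sigma(-1)^{\inv(\sigma)}q^{\maj(\sigma)},
\]
summed over the $\sigma\in S_k$ in which each of these intervals occurs in increasing order. Thus $\Phi(k)=1/(q)_k$ for $s=1$. That case of the following theorem is equivalent to \cite[Theorem 2.5]{EFL}.

\begin{thm}\label{thm:blocks}
Let $J_1<\cdots<J_s$ be intervals in $[n]$, with sizes $\mathbf k=(k_1,\dots,k_s)$ and union $A$. Let $E=\{\min J_t: k_t\text{ is even}\}$. For $C\subset E$, let $\nu(C)=\#\{(c,e)\in C\times E:c\le e\}$, and let $\mathbf k^C$ be obtained from $\mathbf k$ by adding $1$ to each $k_t$ with $\min J_t\in C$.
\begin{enumerate}
\item[(i)] We have
\[
M(H_{r,n}(J_1,\dots,J_s))=(-1)^{\gamma(E)}(Q)_n\sum_{C\subset E}(-1)^{\nu(C)}\kappa\big(C;(-1)^sq\big)\,\Phi(\mathbf k^C).
\]
\item[(ii)] For $s=2$ this sum has at most four terms, and they are given by
\[
\Phi(a,b)=\sum_{j=0}^{\lfloor a/2\rfloor}\frac{q^{\binom{a-2j}{2}}}{(q^2)_j\,(q)_{a+b-2j}}\qbin{a+b-2j}{b}_{-q}.
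\]
\end{enumerate}
\end{thm}

Theorems \ref{thm:general} and \ref{thm:interval} are proved in Section 3, Theorem \ref{thm:hard} in Section 4, and Theorem \ref{thm:blocks} in Section 5. Section 6 passes to projective reflection groups. Section 7 contains two remarks, the second of which lists the cases left open.

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:interval}}
We encode colored words by maps to $\NN$, and we record the signs of these maps with anticommuting variables.

\subsection{Encoding by maps}
Given $f:A\to\NN$, list the letters of $A$ by decreasing value of $f$, putting the smaller letter first in case of a tie. Give each letter $a$ the color $f(a)\bmod r$, and call the resulting word $\pi(f)$. Then
\begin{equation}\label{eqn:inv}
\inv(|\pi(f)|)=\#\{(a,b):a<b,\ f(a)<f(b)\},
\end{equation}
and restricting $f$ to a subset amounts to passing to a subsequence of $\pi(f)$. The next lemma is the colored form of Stanley's theory of $P$-partitions \cite{Stanley}; compare \cite[Lemma 5.1]{Caselli}.

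\begin{lem}\label{lem:maps}
We have $\pi(f)=W$ if and only if $f(w_i)=\lambda_i(W)+r\mu_i$ for all $i\in[k]$, with integers $\mu_1\ge\cdots\ge\mu_k\ge0$.
\end{lem}

\begin{proof}
The colors agree exactly when $f(w_i)=z_i+rb_i$ with $b_i\in\NN$. In that case $w_i$ precedes $w_{i+1}$ in $\pi(f)$ exactly when $b_i>b_{i+1}$ if $i\in\Des(W)$, and exactly when $b_i\ge b_{i+1}$ otherwise. Put $\mu_i=b_i-\#\{d\in\Des(W):d\ge i\}$.
\end{proof}

Let $\Lambda$ be the algebra of formal series of bounded degree, with rational coefficients, in variables $x_0,x_1,\dots$ subject to $x_ux_v=-x_vx_u$ for $u\ne v$. This is the setting of the quantum quasi-symmetric functions of Thibon and Ung \cite{TU} at parameter $-1$, and of the odd symmetric functions of Ellis and Khovanov \cite{EK}. The squares $x_v^2$ are central. Each element has a unique expansion in the \emph{normal} monomials $x_{v_1}\cdots x_{v_d}$, $v_1\ge\cdots\ge v_d$.

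Let $\varphi:\Lambda\to\mathbb Q[[q]]$ replace each normal monomial by $q^{v_1+\cdots+v_d}$. By (\ref{eqn:inv}), for $f:[n]\to\NN$ we have
\[
\varphi(x_{f(1)}\cdots x_{f(n)})=(-1)^{\inv(|\pi(f)|)}q^{f(1)+\cdots+f(n)}.
\]
Hence Lemma \ref{lem:maps} gives, for every $T\subset G_{r,n}$,
\begin{equation}\label{eqn:M-phi}
M(T)=(Q)_n\sum_{f:\,\pi(f)\in T}\varphi(x_{f(1)}\cdots x_{f(n)}).
\end{equation}
Summing over the value of $f$ at a free letter produces a factor $\psi:=x_0+x_1+\cdots$.

\begin{lem}\label{lem:psi}
The element $\psi^2$ is central. If $Y\in\Lambda$ is homogeneous of degree $d$, then
\begin{enumerate}
\item[(i)] $\varphi(Y\psi^2)=\varphi(Y)/(1-q^2)$;
\item[(ii)] $\varphi(Y\psi)=\varphi(Y)+(-1)^dq\,\varphi(\psi Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\psi^2=\sum_vx_v^2$ and $\varphi(Yx_v^2)=q^{2v}\varphi(Y)$. This gives centrality and (i). For (ii) we may take $Y=x_{v_1}\cdots x_{v_d}$. Then
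\[
\varphi(Yx_v)=(-1)^{\#\{i:\,v_i<v\}}q^v\varphi(Y),\qquad \varphi(x_vY)=(-1)^{\#\{i:\,v_i>v\}}q^v\varphi(Y).
\]
Thus $\varphi(Yx_0)=\varphi(Y)$ and $\varphi(Yx_{v+1})=(-1)^dq\,\varphi(x_vY)$. Now sum over $v\ge0$.
\end{proof}

Part (i) is an algebraic form of the involution of Wachs \cite{Wachs} and of the pair insertion of \cite{EFHLS,EFL}. Part (ii) is what allows us to insert a single letter.

\subsection{Elimination Lemma}
Fix $E\subset A\subset[n]$ and homogeneous elements $y_a\in\Lambda$ for $a\in A$. Assume that $y_a$ commutes with $\psi$ whenever $a\notin E$. For $a\in E$ put $y'_a=(\psi y_a+y_a\psi)/2$; this element commutes with $\psi$ because $\psi^2$ is central.

Let $X$ be the product of $n$ factors whose $a$th factor is $y_a$ if $a\in A$, and $\psi$ if $a$ is free. For $C\subset E$, let $Y_C$ be the product of the $y_a$ in increasing order of $a\in A$, with $y_a$ replaced by $y'_a$ for $a\in C$. As before, $\nu(C)=\#\{(c,e)\in C\times E:c\le e\}$.

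\begin{lem}\label{lem:elim}
With $\theta=(-1)^{|E|+\sum_a\deg y_a}\,q$, we have
\[
\varphi(X)=(-1)^{\gamma(E)}\sum_{C\subset E}(-1)^{\nu(C)}\kappa(C;\theta)\,\varphi(Y_C).
\]
\end{lem}

\begin{proof}
We have $\psi^ty_a=y_a\psi^t$ unless $t$ is odd and $a\in E$, in which case
\[
\psi^ty_a=-y_a\psi^t+2y'_a\psi^{t-1}.
\]
Move the factors $\psi$ of $X$ to the right, past one $y_a$ after another. Let $B$ be the set of letters at which the second term is chosen. The exponent of $\psi$ that reaches $y_a$ is $t_a=\gamma(a)-\#\{b\in B:b<a\}$. It must be odd for each $a\in B$, and this is condition (A1) for $B$. The exponent of the accumulated sign is
\[
\sum_{a\in E\setminus B}t_a\equiv|B|+\sum_{a\in E}t_a\equiv\gamma(E)+\nu(B)\pmod 2 .
\]
Therefore
\begin{equation}\label{eqn:moved}
X=(-1)^{\gamma(E)}\sum_{B\subset E,\ \eta_1(B)=1}2^{|B|}(-1)^{\nu(B)}\,Y_B\,\psi^{m-|B|}.
\end{equation}

Lemma \ref{lem:psi}(i) removes the even powers of $\psi$. To remove a remaining single factor, we use
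\[
\psi Y_B=(-1)^{|E\setminus B|}Y_B\psi+2\sum_{a\in E\setminus B}(-1)^{\#\{e\in E\setminus B:\,e<a\}}Y_{B\cup\{a\}}.
\]
Since $(-1)^{\deg Y_B}q=(-1)^{|E\setminus B|}\theta$, Lemma \ref{lem:psi}(ii) yields
\[
(1-\theta)\varphi(Y_B\psi)=\varphi(Y_B)+2\theta\sum_{a\in E\setminus B}(-1)^{\#\{e\in E\setminus B:\,e\ge a\}}\varphi(Y_{B\cup\{a\}}).
\]
In terms of $\tau(C):=2^{|C|}(-1)^{\nu(C)}\varphi(Y_C)$, this says
\begin{equation}\label{eqn:last}
2^{|B|}(-1)^{\nu(B)}\varphi(Y_B\psi)=\frac1{1-\theta}\Big(\tau(B)+\theta\sum_{a\in E\setminus B}(-1)^{\#\{b\in B:\,b>a\}}\tau(B\cup\{a\})\Big).
\end{equation}

Apply $\varphi$ to (\ref{eqn:moved}), and use (\ref{eqn:last}) whenever $m-|B|$ is odd. For $C=\{c_1<\cdots<c_j\}$ we collect the coefficient of
\[
\frac{(-1)^{\gamma(E)}\,\tau(C)}{(1-\theta)(1-q^2)^{\lfloor(m-j)/2\rfloor}}.
\]
If $m-j$ is odd, only $B=C$ contributes. The coefficient is $\eta_1(C)$, and $\eta_2(C)=0$. If $m-j$ is even, the coefficient is
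\begin{equation}\label{eqn:coefficient}
(1-\theta)\eta_1(C)+\theta\sum_{l=1}^j(-1)^{j-l}\eta_1(C\setminus\{c_l\}).
\end{equation}
For $0\le t\le j$, let $u_t=1$ if, modulo $2$, we have $\gamma(c_l)\equiv l$ for $l\le t$ and $\gamma(c_l)\equiv l-1$ for $l>t$. Let $u_t=0$ otherwise. Then $\eta_1(C\setminus\{c_l\})=u_{l-1}+u_l$. So the sum in (\ref{eqn:coefficient}) telescopes to $u_j-(-1)^ju_0=\eta_1(C)-(-1)^m\eta_2(C)$. In both cases the coefficient is $\eta_1(C)-(-1)^m\theta\,\eta_2(C)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Take $T=G_{r,n}(W)$ in (\ref{eqn:M-phi}). Fix the restriction $f:A\to\NN$, which satisfies $\pi(f)=W$, and sum over the values at the free letters. The result is $\varphi(X)$ with $y_a=x_{f(a)}$. Lemma \ref{lem:elim} applies with $E=A$, $y'_a=x_{f(a)}^2$ and $\theta=q$. Hence
\begin{equation}\label{eqn:middle}
M(W)=(-1)^{\gamma(A)}(Q)_n\sum_{C\subset A}(-1)^{\nu(C)}\kappa(C;q)\sum_{\pi(f)=W}\varphi(Y_C).
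\end{equation}
As squares are central,
\begin{equation}\label{eqn:YC}
\varphi(Y_C)=\sign(W_{A\setminus C})\,q^{\sum_{a\in A}f(a)+\sum_{c\in C}f(c)}.
\end{equation}
An element of rank $t$ in $A$ contributes $k+1-t$ to $\nu(C)$. So the sign rule of the Laplace expansion gives
\begin{equation}\label{eqn:Laplace}
(-1)^{\nu(C)}\sign(W_{A\setminus C})=\sign(|W|)\,\sign(W_C)\prod_{l=1}^j(-1)^{k+1-i_l}.
\end{equation}
Let $s_t=t+\#\{l:i_l\le t\}$ for $t\in[k]$. These are the elements of $[k+j]$ other than the numbers $i_l+l-1$. By Lemma \ref{lem:maps}, summing over the differences $\mu_t-\mu_{t+1}\in\NN$, where $\mu_{k+1}=0$, we get
\begin{equation}\label{eqn:chain}
\begin{aligned}
\sum_{\pi(f)=W}q^{\sum_{a\in A}f(a)+\sum_{c\in C}f(c)}
&=\frac{q^{\fmaj(W)+\lambda_{i_1}+\cdots+\lambda_{i_j}}}{(1-Q^{s_1})\cdots(1-Q^{s_k})}\\
&=\frac{q^{\fmaj(W)}}{(Q)_{k+j}}\prod_{l=1}^jq^{\lambda_{i_l}}\big(1-Q^{i_l+l-1}\big).
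\end{aligned}
\end{equation}
Substituting (\ref{eqn:YC})--(\ref{eqn:chain}) into (\ref{eqn:middle}) proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:interval}}
Here $\gamma(a)=b-k$ for all $a\in A$. So $\gamma(A)\equiv\alpha k$ and $m\equiv\alpha+\beta\pmod 2$, and an admissible set has at most one element. Checking the four values of $(\alpha,\beta)$ in Definition \ref{def:kappa}, we find
\[
\kappa(\emptyset;q)\frac{(Q)_n}{(Q)_k}=P,\qquad \kappa(\{a\};q)=2(\alpha+\beta q)\,\kappa(\emptyset;q).
\]
Thus the empty set contributes $P$ to the sum in Theorem \ref{thm:general}, and the singletons contribute
\[
\frac{2(\alpha+\beta q)P}{1-Q^{k+1}}\sum_{i=1}^k(-1)^{k+1-i}q^{\lambda_i}(1-Q^i)=-2(\alpha+\beta q)P\,\frac{D(W)}{[k+1]_Q}.
\]
Adding the two contributions completes the proof.\qed

\section{Proof of Theorem \ref{thm:hard}}

\subsection{The algorithm}
The odd gaps cut $A$ into $\delta+1$ consecutive classes. An admissible set has at most one letter in each class, and for such sets $\kappa(C;q)$ depends only on the set $S$ of classes that $C$ meets. Let $Z_i(S)$ be the sum of
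\[
\sign(W_C)\prod_l(-1)^{k+1-i_l}q^{\lambda_{i_l}}(1-Q^{i_l+l-1})
\]
over the sets $C\subset\{w_1,\dots,w_i\}$ that consist of one letter from each class in $S$. Let $K$ be the class of $w_i$. If $K\notin S$, then $Z_i(S)=Z_{i-1}(S)$. Otherwise,
\[
Z_i(S)=Z_{i-1}(S)+(-1)^{k+1-i+\#\{K'\in S:\,K'>K\}}q^{\lambda_i}\big(1-Q^{i+|S|-1}\big)Z_{i-1}(S\setminus\{K\}).
\]
The degrees and the bit lengths of the coefficients are polynomial in $n$. So all the $Z_k(S)$, and then $M(W)$, are found in time $2^\delta n^{O(1)}$. This proves (i).

\subsection{Evaluation at a root of unity}
Let $\PM(G)$ be the number of perfect matchings of a graph $G$. Computing $\PM(G)$ is $\#\mathrm P$-hard \cite{Valiant}, even for $3$-regular bipartite graphs \cite{DL}. Under $\#$ETH it cannot be done in time $2^{o(v)}$ for graphs with $v$ vertices and $O(v)$ edges \cite[Theorem 1.1]{Curticapean}. We shall read off $\PM(G)$ from the value of a signed Mahonian at a root of unity. A limit $q\to-1$ is used for a similar purpose, for linear extensions, in \cite{ASS}.

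In both reductions $A$ is a union of nonempty intervals $K_1,\dots,K_m$, called \emph{classes}, and $[n]$ in increasing order reads
\begin{equation}\label{eqn:layout}
\text{a free letter},\ K_1,\ \text{a free letter},\ K_2,\ \dots,\ \text{a free letter},\ K_m .
\end{equation}
Thus $\gamma=l$ on $K_l$. The admissible sets of size $m$ are the \emph{transversals}, which have one letter in each class. For them $\kappa(C;q)=2^m/(1-q)$. If $|C|<m$, the term of $C$ in Theorem \ref{thm:general}, which is also its term in (\ref{eqn:middle}), has the factor $1-Q^n$. Consequently, \emph{when $Q^n=1$ and $q^2\ne1$, only the transversals contribute}.

Given a transversal $C$, call its letters \emph{heavy}, of weight $2$, and the other letters of $A$ \emph{light}, of weight $1$. We lay out a word on the slots $1,2,\dots$, each letter occupying as many slots as its weight. Then $i_l+l-1$ is the first slot of the $l$th heavy letter.

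\subsection{Proof of (ii)}
We may assume that $G$ has vertex set $[v]$ with $v$ even, and no isolated vertex. Number its edges $1,\dots,N$. For each vertex $u$ take two classes $K_{2u-1},K_{2u}$, each of size $\deg(u)$. After all of these take, for each edge in turn, five classes of sizes $1,2,1,2,1$. Then
\[
k=11N,\qquad m=2v+5N,\qquad n=2v+16N\equiv0\pmod4 .
\]
Let the $t$th edge join $u<u'$. The \emph{cell} $U_t$ is an increasing word with one letter from each of $K_{2u-1},K_{2u},K_{2u'-1},K_{2u'}$; different cells use different letters. The \emph{gate} $V_t$ lists the five classes of the edge in order, each two-element class being written decreasingly. Consider the uncolored word
\[
W=U_1V_1U_2V_2\cdots U_NV_N .
\]
We evaluate at $q=\xi:=\exp(2\pi\sqrt{-1}/(4r))$, so that $Q=\omega:=\sqrt{-1}$. A heavy letter at position $i$ with first slot $\rho$ contributes the factor $(-1)^{k+1-i}\xi^{\lambda_i}(1-\omega^\rho)$.

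First consider a two-element class of a gate, at positions $i$ and $i+1$. The choice of its heavy letter affects neither $\sign(W_C)$ nor any other factor. Since $\lambda_i=\lambda_{i+1}+r$, the two choices add up to
\[
(-1)^{k+1-i}\xi^{\lambda_{i+1}}\big(\omega(1-\omega^\rho)-(1-\omega^{\rho+1})\big)=(-1)^{k+1-i}\xi^{\lambda_{i+1}}(\omega-1).
\]
This has modulus $\sqrt2$ and does not depend on the rest of $C$.

Next let $n_t$ be the number of heavy letters in $U_1,\dots,U_t$, with $n_0=0$. The three one-element classes of $V_t$ have first slots $16(t-1)+n_t+c$ for $c=5,10,15$. Up to a root of unity independent of $C$, they contribute
\[
(1-\omega^{n_t+1})(1-\omega^{n_t+2})(1-\omega^{n_t+3})=\begin{cases}4&\text{if }4\mid n_t,\\0&\text{otherwise.}\end{cases}
\]
So in a nonzero term every cell is entirely heavy or entirely light. As $C$ is a transversal, the possible sets of heavy cells are exactly the perfect matchings of $G$.

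A heavy cell has first slots congruent to $1,3,1,3$ modulo $4$. Its four positions are consecutive, and they share one value of $\lambda_i$, which is a multiple of $r$. Hence it contributes $(1-\omega)^2(1+\omega)^2=4$.

Finally, $\sign(W_C)=1$. Indeed, the heavy gate letters increase, and each of them forms an inversion with all or none of the four letters of a heavy cell. The two heavy letters of a vertex are adjacent and increasing, and two such pairs form $0$ or $4$ inversions.

All perfect matchings therefore make the same contribution, and
\[
|1-\xi|\cdot\big|M(W)|_{q=\xi}\big|=2^m\cdot2^N\cdot4^N\cdot4^{v/2}\,\PM(G)=2^{3v+8N}\,\PM(G).
\]
The square of the left side is computed exactly in $\ZZ[\xi]$ in polynomial time. Since $n=O(v+N)$, both assertions of (ii) follow.

\subsection{Proof of (iii)}
For $T=H_{r,n}(J_1,\dots,J_s)$, the sum in (\ref{eqn:M-phi}) is over the maps that are weakly decreasing on each $J_t$. It does not depend on $r$, so we may take $r=1$.

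Let $G$ be a $3$-regular bipartite graph whose two sides are called \emph{rows} and \emph{columns}, each numbered $1,\dots,v$. For each column $u$ take two classes $K'_u,K''_u$ of size $3$, in the order $K'_1,K''_1,K'_2,K''_2,\dots$. Assign to the $i$th edge at $u$ the \emph{pair} formed by the $i$th letters of $K'_u$ and $K''_u$. For a row $t$ with neighbors $u_1<u_2<u_3$, form the word
\[
R_t=O_1T_1O_2T_2O_3T_3O_4 .
\]
Here $T_i$ is the pair of the edge from $t$ to $u_i$, and $O_1,O_2,O_3,O_4$ consist of $6,6,6,2$ new letters. Each new letter is a class by itself, so it is always heavy. We place the classes of $O_i$ before $K'_{u_i}$ and after the classes of all earlier columns, and those of $O_4$ after all columns, so that $R_t$ is increasing. Insert free letters as in (\ref{eqn:layout}), and let $J_t$ be the set of letters of $R_t$. Then $k=26v$, $m=22v$ and $n=48v$.

Fix a transversal $C$. For $B\subset A$ define
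\[
Z_B=\sum_f(-1)^{\#\{a<b\text{ light}:\ f(a)<f(b)\}}\,q^{\sum_{b\in B}\mathrm{wt}(b)f(b)},
\]
where $\mathrm{wt}$ denotes weight and $f:B\to\NN$ is weakly decreasing on each $B\cap J_t$. Put $\Omega(B)=(q)_{\mathrm{wt}(B)}Z_B$. By (\ref{eqn:chain}),
\begin{equation}\label{eqn:Omega}
\Omega(B)=\sum_U\sign(U_{B\setminus C})\,q^{\sum_{d\in\Des(U)}s_d}\prod_{\rho}(1-q^{\rho}).
\end{equation}
In this sum $U$ runs over the orderings of $B$ in which each $B\cap J_t$ increases, $s_d$ is the last slot of the $d$th letter of $U$, and $\rho$ runs over the first slots of its heavy letters. Let $\omega$ now be a primitive $16$th root of unity. Summing (\ref{eqn:middle}) over all shuffles $W$ of $R_1,\dots,R_v$ gives
\begin{equation}\label{eqn:H-root}
M(H_{1,n}(J_1,\dots,J_v))\big|_{q=\omega}=\frac{(-1)^{\gamma(A)}2^m}{1-\omega}\sum_{C\text{ transversal}}(-1)^{\nu(C)}\,\Omega(A)\big|_{q=\omega}.
\end{equation}

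\emph{Step 1: windows.} At $q=\omega$, a term of $\Omega(A)$ in (\ref{eqn:Omega}) vanishes if a heavy letter starts at a multiple of $16$. Any other $U$ is cut into consecutive \emph{windows} of weight $16$, with letter sets $B_1,\dots,B_{3v}$. A descent between two windows contributes $1$. The number of inversions between light letters of different windows depends only on the sets $B_i$. So the words with given $B_1,\dots,B_{3v}$ contribute $\pm\Omega(B_1)\cdots\Omega(B_{3v})$ in total.

Suppose that $B$ has weight $16$ and that $B'=B\cap J_t$ is a nonempty proper subset of $B$ with no light letter. The definition gives $Z_B=Z_{B'}Z_{B\setminus B'}$. Both sets have weight less than $16$, so neither factor has a pole at $\omega$. Hence $\Omega(B)$ vanishes at $\omega$.

\emph{Step 2: in a nonzero contribution, each window lies in one $J_t$.} When $R_t$ is laid out alone, the pairs $T_1,T_2,T_3$ lie within the slots $13$--$16$, $27$--$32$ and $41$--$48$, respectively. So every light letter has a slot congruent to one of $9,\dots,16$ modulo $16$.

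Assume the claim for $B_1,\dots,B_{i-1}$. These windows remove from each $R_t$ a prefix whose weight is a multiple of $16$. If $B_i$ meets at least two of the $J_t$, then by Step 1 each nonempty $B_i\cap J_t$ contains a light letter. It therefore has weight at least $9$. This is impossible, since $B_i$ has weight $16$.

\emph{Step 3: the surviving transversals.} If $j$ of the six letters of $T_1,T_2,T_3$ are heavy, then $R_t$ has weight $46+j$. By Step 2, $j=2$. Each window has an even number of light letters, and $T_i$ lies in the $i$th window of $R_t$. So one pair of $R_t$ is heavy and the other two are light. The heavy pairs thus form a perfect matching of $G$. Conversely, a perfect matching gives a transversal for which each $R_t$ is cut into three windows. These windows can be interleaved in $(3v)!/6^v$ ways.

\emph{Step 4: all surviving terms are equal.} There is no descent inside a window. The heavy letters and the light pairs of $R_t$ start at the odd slots $1,3,\dots,47$. Whichever pair is heavy, the two light pairs start at slots congruent to $13$ and $11$. As $\prod_{i=1}^{8}(1-\omega^{2i-1})=2$, each row contributes
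\[
c:=\frac{8}{(1-\omega^{11})(1-\omega^{13})}.
\]
The word of light letters is a concatenation of pairs, and reordering the pairs preserves its sign. Once the pairs are sorted, each column shows the pattern $1324$, so the sign is $(-1)^v$. The two heavy letters of a column have ranks in $A$ that differ by $3$, so the parity of $\nu(C)$ does not depend on the matching.

It follows that (\ref{eqn:H-root}) equals
\[
\pm\frac{2^{22v}}{1-\omega}\cdot\frac{(3v)!}{6^v}\,c^v\,\PM(G).
\]
From this value $\PM(G)$ is recovered in polynomial time.\qed

\section{Proof of Theorem \ref{thm:blocks}}
Let $\hh_a\in\Lambda$ be the sum of all normal monomials of degree $a$, and let $\ee_a$ be the sum of the squarefree ones. By (\ref{eqn:M-phi}) with $r=1$,
\[
\Phi(k_1,\dots,k_s)=\varphi(\hh_{k_1}\cdots\hh_{k_s}).
\]
We need one of the relations of Ellis and Khovanov \cite{EK}, and we include its short proof.

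\begin{lem}\label{lem:h}
If $a$ is odd, then $\psi\hh_a=\hh_a\psi$. If $a$ is even, then $\psi\hh_a+\hh_a\psi=2\hh_{a+1}$.
\end{lem}

\begin{proof}
Take a normal monomial of degree $a+1$ whose runs of equal variables end at the positions $t_1<\cdots<t_l=a+1$, and put $t_0=0$. Its coefficient is $\sum_{i=1}^l(-1)^{t_{i-1}}$ in $\psi\hh_a$ and $\sum_{i=1}^l(-1)^{a+1-t_i}$ in $\hh_a\psi$. So its coefficient in $\psi\hh_a+(-1)^a\hh_a\psi$ telescopes to $1+(-1)^a$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:blocks}.}
(i) Put $y_a=\hh_{k_t}$ for $a=\min J_t$, and $y_a=1$ for the other $a\in A$. By (\ref{eqn:M-phi}), the polynomial in question is $(Q)_n\varphi(X)$. By Lemma \ref{lem:h}, the element $y_a$ commutes with $\psi$ for $a\notin E$, and $y'_a=\hh_{k_t+1}$ for $a=\min J_t\in E$. Hence $\varphi(Y_C)=\Phi(\mathbf k^C)$. Since $|E|+k_1+\cdots+k_s\equiv s\pmod2$, the assertion is Lemma \ref{lem:elim}.

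(ii) Consider a shuffle $\sigma$ of $(a,a-1,\dots,1)$ and $(a+1,\dots,a+b)$, with the first word in positions $t_1<\cdots<t_a$. Each letter of the first word is smaller than everything before it. Each letter of the second is larger than everything before it. Thus $\inv(\sigma)=\maj(\sigma)=\sum_i(t_i-1)$, and the signed Mahonian of these shuffles is $(-q)^{\binom a2}\qbin{a+b}{b}_{-q}$. By (\ref{eqn:M-phi}) it also equals $(-1)^{\binom a2}(q)_{a+b}\,\varphi(\ee_a\hh_b)$. Hence
\[
\varphi(\ee_a\hh_b)=\frac{q^{\binom a2}}{(q)_{a+b}}\qbin{a+b}{b}_{-q}.
\]
Every normal monomial is uniquely the product of a squarefree normal monomial and of central squares $x_{v_1}^2\cdots x_{v_j}^2$ with $v_1\ge\cdots\ge v_j$. Summing over the squares gives
\[
\varphi(\hh_a\hh_b)=\sum_{j=0}^{\lfloor a/2\rfloor}\frac{\varphi(\ee_{a-2j}\hh_b)}{(q^2)_j},
\]
which is the stated formula.\qed

\section{A Byproduct}
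Let $r=pd$. Let $\overline G$ be the quotient of $G_{r,n}$ by the central subgroup of order $p$ generated by $(1^d,\dots,n^d)$. This is the projective reflection group denoted by $G(r,p,n)^*$ in \cite{Caselli}. The flag major index of $g\in\overline G$ is that of its unique lift whose last color is less than $d$.

For a nonempty colored word $W$, let $\overline G(W)$ be the image of $G_{r,n}(W)$ in $\overline G$. Adding $d$ to all the colors of $W$ does not change this set, so we may assume $z_k<d$. For $W=(1,\dots,k)$, it consists of the inverses of the elements of Caselli's set $C_k$, and he proved \cite[Theorem 5.5]{Caselli} that
\[
\sum_{g\in C_k}q^{\fmaj(g^{-1})}=[p]_{q^{kd}}\,[(k+1)r]_q\cdots[(n-1)r]_q\,[nd]_q\qquad(1\le k<n).
\]
The results of \cite{EFL} on quotients concern $p=1$. We obtain the signed analogue for all $p$ and all words.

\begin{thm}\label{thm:projective}
Let $W$ be a colored word of length $k\ge1$ with $z_k<d$.
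\begin{enumerate}
\item[(i)] The sum of $(-1)^{\inv(|g|)}q^{\fmaj(g)}$ over $g\in\overline G(W)$ is given by the formula of Theorem \ref{thm:general}, with the term of each $C$ multiplied by $[p]_{q^{(k+|C|)d}}/[p]_{q^{nd}}$.
\item[(ii)] If $k<n$ and $\beta\in\{0,1\}$ is the residue of $n-k$ modulo $2$, then
\[
\sum_{g\in C_k}(-1)^{\inv(|g|)}q^{\fmaj(g^{-1})}=\frac{P}{[p]_{q^{nd}}}\left([p]_{q^{kd}}-2\beta q\,[p]_{q^{(k+1)d}}\frac{D_k}{[k+1]_Q}\right).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $0\le t<p$, let $W^{(t)}$ be obtained from $W$ by adding $td$ to every color, modulo $r$. Its last color is $z_k+td$. So $f\mapsto f+td$ is a bijection from the maps with $\pi(f)=W$ to those with $\pi(f)=W^{(t)}$. By Lemma \ref{lem:maps}, $\lambda_i(W^{(t)})=\lambda_i(W)+td$ for all $i$.

Applied to words of length $n$, this shows that the lifts of $g$ have flag major indices $\fmaj(g)+ntd$ for $0\le t<p$. The preimage of $\overline G(W)$ is the disjoint union of the sets $G_{r,n}(W^{(t)})$. Hence
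\[
[p]_{q^{nd}}\sum_{g\in\overline G(W)}(-1)^{\inv(|g|)}q^{\fmaj(g)}=\sum_{t=0}^{p-1}M(W^{(t)}).
\]
Passing from $W$ to $W^{(t)}$ multiplies the contribution of $C$ in Theorem \ref{thm:general} by $q^{(k+|C|)td}$. This proves (i). For (ii), use the contributions of the empty set and of the singletons found in the proof of Theorem \ref{thm:interval}, with $b=k$ and $\alpha=0$.
\end{proof}

\section{Two Remarks}
First, one may prescribe the order of some letters and leave their colors free. For an uncolored word $w$, let $H_{r,n}(w)$ be the set of $\pi$ such that $|\pi|$ contains $w$ as a subsequence. The closing section of \cite{EFL} evaluates these sets for $\epsilon=1$. By (\ref{eqn:M-phi}), or by \cite[Theorem 5.1]{EFL},
\[
M(H_{r,n}(w))=\frac{(Q)_n}{(q)_n}\,M(H_{1,n}(w)).
\]
So Theorem \ref{thm:general} with $r=1$ settles the case $\epsilon=-1$ for every $w$.

Second, the standard parabolic subgroups are not completely settled here. Products of $q$-integers do not suffice for them, since Theorem \ref{thm:blocks}(ii) gives $(q)_4\,\Phi(2,2)=(1+q^2)(1+q-q^2)$. For $s\ge3$, Theorem \ref{thm:blocks}(i) reduces the problem to $\Phi(k_1,\dots,k_s)$, for which we have no closed form. The subgroups built in the proof of Theorem \ref{thm:hard}(iii) are not standard, and we do not know whether $\Phi$ itself is hard to compute. For a mixed subgroup such as $G_{r,k}\times S_l$ with $r\ge2$, Theorem \ref{thm:general} gives the answer only as a sum over colored shuffles.

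\end{document}
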